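# The Spatial Bass Model with Finitely Many Agents and a Finite Imitation Range: A Sharp Error Bound for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashemi, Hongler and Gallay solved a spatial model of innovation diffusion after two formal approximations: an infinite population and an infinitesimal imitation range. We prove that their solution describes the agent dynamics itself. For $N$ agents with imitation strength $\lambda$ and range $\varepsilon$, the error is $O(N^{-1/2}+\lambda\varepsilon)$, uniformly in time. The strength need not be small, no relation between $N$ and $\varepsilon$ is required, and neither error term can be improved in general. We also treat switching rates that depend on space and time. The bound then remains uniform if adoption is irreversible, and otherwise grows at most linearly in time.

## 1 Introduction

The model of F. Bass [1] describes the adoption of a product through two mechanisms, spontaneous innovation and imitation. It has many variants, surveyed in [2]. When everybody observes everybody, the link between Bass' equation and a finite population is well understood. S.-C. Niu [3] proved convergence, and G. Fibich, A. Golan and S. Schochet [4] obtained a rate for the expected adoption curve that is uniform in time.

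F. Hashemi, M.-O. Hongler and O. Gallay [5] let the agents move on a line and imitate only their neighbors. They pass heuristically to a nonlocal mean-field equation, expand it to first order in the imitation range, and take all coefficients constant. The outcome is the Boltzmann model solved by T. W. Ruijgrok and T. T. Wu [6]. The two approximations come without error estimates, and the usual mean-field coupling [7] gives a bound that deteriorates exponentially in $\lambda t/\varepsilon$. It is therefore not clear whether a finite population displays the computed patterns, or for how long.

Related limits have been studied in kinetic theory. S. Caprino and M. Pulvirenti [8], and F. Rezakhanlou and J. Tarver [9], derived one-dimensional Boltzmann equations from randomly colliding particles at each fixed time. In the moderate-interaction regime of K. Oelschläger [10], the range shrinks as a restricted power of $N$. In that regime, C. Olivera, A. Richard and M. Tomašević [11] obtained rates for the Burgers equation on bounded time intervals. Recently, N. Cazacu, A. Richard and M. Tomašević [12] obtained rates that are uniform in time for $L^k$ interaction kernels, for which the limit remains nonlocal. We know of no result giving an optimal rate for a local kinetic limit of the present kind that is uniform in time and leaves $N$ and $\varepsilon$ unrelated.

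We prove such a result for the agents of [5]. It covers crowded neighborhoods ($N\varepsilon\gg1$), almost empty ones ($N\varepsilon\ll1$), and everything between.

The proof applies a Hopf–Cole transformation at the level of the agents. This idea goes back to E. Gutkin and M. Kac [13] and J. Gärtner [14]. A. Borodin and V. Gorin [15] used it to connect the six-vertex model to the telegraph equation, and A. Dembo and L.-C. Tsai [16] used an approximate version for exclusion processes. Our transformation is also approximate, and its defect counts pairs of nearby agents. Imitation itself creates such pairs, so the main work is to bound their total effect over an unbounded time. The use of a pair functional for this purpose is in the spirit of J.-M. Bony [17].

## 2 Imitation Dynamics with a Finite Range

Agent $i\in\{1,\dots,N\}$ has a position $X_i\in\mathbb R$ and a state $\sigma_i=+1$ (adopter) or $\sigma_i=-1$ (non-adopter). It moves according to $\dot X_i=\sigma_i$. Any two distinct constant velocities reduce to these by a linear change of coordinates. We write $\sum_{i+}$ and $\sum_{i-}$ for sums over adopters and non-adopters.

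Let $K$ be a bounded probability density vanishing outside $[-\varepsilon,\varepsilon]$. States flip according to two rules.

*i)* **An adopter** abandons the innovation at rate $\alpha(X_i,t)$.

*ii)* **A non-adopter** adopts at rate $\beta(X_i,t)+\iota_i$, where
$$\iota_i=\frac\lambda N\sum_{j+}K(X_i-X_j).$$

The model of [5] corresponds to a uniform $K$, with $\varepsilon=\Gamma/2$ and $\lambda=\Gamma$.

Initially the pairs $(X_i,\sigma_i)$ are independent, with densities $P_0$ and $Q_0$ in the states $+$ and $-$. We assume $\int(P_0+Q_0)=1$ and $P_0+Q_0\le\bar\rho$. On the rates we assume:

**(H)** The functions $\alpha,\beta\ge0$ are bounded and $C^1$, with bounded derivatives. Either $\alpha\equiv0$, or
$$\inf\alpha>0,\qquad\inf\beta>0,\qquad\sup_t\int(|\partial_x\alpha|+|\partial_x\beta|)\,dx<\infty .$$

Put $\partial_\pm=\partial_t\pm\partial_x$. The mean-field equations are
$$\partial_+P^K=-\partial_-Q^K=\lambda Q^K\,(K*P^K)-\alpha P^K+\beta Q^K.\tag{1}$$
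Replacing $K$ by a Dirac mass gives the Ruijgrok–Wu system
$$\partial_+P=-\partial_-Q=\lambda PQ-\alpha P+\beta Q.\tag{2}$$

### 2.1 Solution of the Local Field Dynamics

We write the transformation of [6] in first-order form, in which it also applies to variable rates. Let $\kappa=\lambda/2$ and $F_0(x)=\int_{-\infty}^x(P_0+Q_0)$. Solve the **linear** equations of an agent who never imitates:
$$\partial_+p=-\partial_-q=-\alpha p+\beta q,\qquad(p_0,q_0)=e^{-\kappa F_0}(P_0,Q_0).\tag{3}$$
Then set
$$H=1-\kappa\int_{-\infty}^x(p+q),\qquad P=\frac pH,\qquad Q=\frac qH.\tag{4}$$

The mass of $p+q$ is $(1-e^{-\kappa})/\kappa$, so $e^{-\kappa}\le H\le1$. Equation (3) gives $\partial_+H=-\lambda q$ and $\partial_-H=\lambda p$, and (2) follows by the quotient rule. The distribution function $F=\int_{-\infty}^x(P+Q)$ satisfies $H=e^{-\kappa F}$.

The same identities show that $\int q\,dt\le\frac12$ along lines of velocity $+1$, and $\int p\,dt\le\frac12$ along lines of velocity $-1$. Hence $p\le\bar\rho+\frac12\|\beta\|_\infty$ and $q\le\bar\rho+\frac12\|\alpha\|_\infty$. In particular, $P+Q$ is bounded uniformly in time.

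## 3 Validity of the Solution for All Times

Let $\|f\|_{BV}=\sup|f|+\operatorname{Var}f$. Set $\Theta(t)=1$ if $\alpha\equiv0$ or if both rates are constant, and $\Theta(t)=1+t$ otherwise.

**Theorem.** *Fix $\Lambda,\bar\rho>0$ and rates satisfying (H). There are $\varepsilon_0,C>0$, depending only on these data, with the following property. For all $N\ge1$, $0<\lambda\le\Lambda$, $0<\varepsilon\le\varepsilon_0$, all kernels $K$ as above, all $t\ge0$ and all $f$ with $\|f\|_{BV}\le1$,*
$$\mathbb E\Big|\frac1N\sum_{i+}f(X_i(t))-\int fP(\cdot,t)\Big|+\mathbb E\Big|\frac1N\sum_{i-}f(X_i(t))-\int fQ(\cdot,t)\Big|\le C\,\Theta(t)\big(N^{-1/2}+\lambda\varepsilon\big).\tag{5}$$

The choice $f=1$ gives the adoption curve, and indicators of intervals give regional market shares. In the normalization of [5], the error is $O(N^{-1/2}+\Gamma^2)$.

Throughout the proof we use
$$s=N^{-1/2},\qquad r=m_0\varepsilon+2s,\qquad c=\tfrac12e^{-\Lambda}\min(1,\inf\alpha,\inf\beta).$$
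The constants $C$ in Lemmas 1–5 do not depend on $m_0\ge1$. We first choose $m_0$ large, and then require $r\le r_0$ for a small $r_0\le1$. This determines $\varepsilon_0$. It also excludes finitely many values of $N$, for which (5) is trivial.

### 3.1 A Hopf–Cole Transformation for the Agents

The initial positions are distinct and the flip rates are bounded. Almost surely, therefore, flips occur one at a time and never while two agents coincide. Every coincidence is then an isolated *crossing* of an adopter and a non-adopter.

Adoptions and abandonments alternate. An agent thus flips on average at most $1+2\|\alpha\|_\infty\tau$ times in a period of length $\tau$.

A *run* of an agent is a maximal time interval on which its state is constant. During a run of $k$, the difference $X_i-X_k$ is monotone, and it has speed $2$ whenever $\sigma_i\neq\sigma_k$. So $i$ crosses $k$ at most once in that run, and
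$$\int_{\text{run of }k}\mathbf 1_{\sigma_i\ne\sigma_k}\,u(X_i-X_k)\,dt\le\frac12\int_{\mathbb R}u\qquad(u\ge0).\tag{6}$$
The same holds with $k$ replaced by a fixed line of velocity $\pm1$.

Let $n_i=\#\{j:X_j<X_i\}$ and $\Phi(z)=\int_{-\infty}^zK$. Define two weights and a local mass:
$$w_i=e^{-\kappa n_i/N},\qquad W_i=\exp\Big(-\frac\kappa N\sum_{j\ne i}\Phi(X_i-X_j)\Big),\qquad\ell_i=\frac{\#\{k\ne i:|X_k-X_i|\le\varepsilon\}}N.$$
Both weights lie in $[e^{-\kappa},1]$, and
$$|w_i-W_i|\le\kappa\ell_i,\qquad\dot W_i=\iota_iW_i\quad\text{when }\sigma_i=-1.\tag{7}$$

For a pair $\varphi=(\varphi_+,\varphi_-)$, put $g=\varphi_--\varphi_+$. The backward operator of (3) is
$$(\mathcal A\varphi)_+=\partial_+\varphi_++\alpha g,\qquad(\mathcal A\varphi)_-=\partial_-\varphi_--\beta g.$$
Inside a sum over $i$, functions are evaluated at $(X_i(t),t)$. For a horizon $T$ and a function $G\ge0$, define
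$$D[\varphi]=\mathbb E\int_0^T\frac1N\sum_i\ell_i\,|\partial_{\sigma_i}\varphi_+|\,dt,\qquad\mathcal C[G]=\frac1{N^2}\,\mathbb E\sum_{\text{crossings }(x,t)}G(x,t).$$

**Lemma 1.** *Let $\varphi$ be bounded and Lipschitz on $\mathbb R\times[0,T]$, and let*
$$U=\frac1N\sum_iw_i\varphi_++\frac1N\sum_{i-}W_ig.$$
*Then*
$$dU=\frac1N\sum_i\big[W_i(\mathcal A\varphi)_{\sigma_i}+(w_i-W_i)\partial_{\sigma_i}\varphi_+\big]dt+d\mathcal M,\tag{8}$$
*where the martingale $\mathcal M$ is the compensated sum of the jumps $\pm W_ig/N$ at flips. If moreover $\mathcal A\varphi=0$ and $0\le\varphi_+\le\varphi_-\le1$, then*
$$\mathcal C[g\mathbf 1_{t\le T}]\le C(1+D[\varphi]).\tag{9}$$

*Proof.* At a crossing, two agents at the same place exchange their weights $w$, so $U$ does not jump. An adopter contributes $w_i\partial_+\varphi_++\alpha W_ig$ to the drift of $NU$. By (7), a non-adopter contributes
$$w_i\partial_-\varphi_++W_i(\partial_-g+\iota_ig)-(\beta+\iota_i)W_ig.$$
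The imitation terms cancel, and rearranging gives (8).

For (9), multiply both weights by $e^{-n_i/N}$. The new functional is bounded by $2$, and its expected integrated drift is at most $\kappa D[\varphi]$ in absolute value. Its first sum is still continuous. At a crossing, the rank of the non-adopter drops by one, so its second sum increases by at least $e^{-\kappa-1}g/N^2$. Taking expectations gives (9). ∎

### 3.2 Crowding along a Characteristic

**Lemma 2.** *For every $t\ge0$ and every interval $J$ with $|J|\ge1/N$,*
$$\mathbb E\Big(\frac1N\sum_{i-}\mathbf 1_J(X_i(t))\Big)^2\le C|J|^2.$$

*Proof.* An agent counted here either started in $J+t$, or abandoned the innovation at a time $\tau$ with $X_i(\tau)+\tau\in J+t$. The first count is binomial, with mean at most $N\bar\rho|J|$. By (6), the number of abandonments of the second kind has a compensator bounded by $a=\frac12N\|\alpha\|_\infty|J|$. Its second moment is therefore at most $2a+2a^2$. ∎

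**Lemma 3.** *Fix $T\ge0$ and $\xi\in\mathbb R$, and let $\chi_\varrho(x,t)=e^{-c(T-t)}e^{-|x-t-\xi|/\varrho}$. For $\varrho\in\{r,s\}$,*
$$B_\varrho:=\frac1\varrho\,\mathbb E\int_0^T\frac1N\sum_{i-}\ell_i\chi_\varrho\,dt\le Cr.$$

*Proof.* Split $B_\varrho=B_\varrho^-+B_\varrho^+$ according to the state of the neighbor $k$ counted in $\ell_i$.

*Non-adopting neighbors.* If $\alpha\equiv0$, two non-adopters within distance $\varepsilon$ were so initially, which has probability at most $2\bar\rho\varepsilon$. Then (6) gives $B_\varrho^-\le2\bar\rho\varepsilon$.

Otherwise $c>0$. Cut the line into intervals of length $\varrho$. The $\varepsilon$-neighborhood of each has length at most $3r$. Lemma 2 and the Cauchy–Schwarz inequality, summed over these intervals, give
$$B_\varrho^-\le\frac1\varrho\int_0^TC\varrho r\,e^{-c(T-t)}dt\le Cr.$$

*Adopting neighbors.* Sum $\chi_r/N$ over the endpoints of all adopter runs, cutting the runs at time $T$. The expectation of this sum is
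$$Z=\mathbb E\int_0^T\frac1N\sum_{k+}\alpha\chi_r\,dt+\mathbb E\frac1N\sum_{k+}\chi_r(X_k(T),T).$$
The function $\chi_r$ is nondecreasing along such a run. For neighbors $i,k$, since $\varepsilon\le r$ and $2s\le r$, we have
$$\chi_r(X_i,t)\le e\,\chi_r(X_k,t),\qquad\chi_s(X_i,t)\le e\,\chi_r(X_k,t)\,e^{-|X_i-t-\xi|/2s}.$$
On each run, apply (6) relative to $k$ in the first case and relative to the line $x=t+\xi$ in the second. This gives
$$B_r^+\le e\,(\varepsilon/r)Z\le eZ/m_0,\qquad B_s^+\le2eZ.\tag{10}$$

To bound $Z$, use (8) with $\varphi=(\chi_r,0)$. An adopter contributes
$$(cw_i-\alpha W_i)\chi_r\le-\tfrac12e^{-\Lambda}\alpha\chi_r,$$
and a non-adopter contributes at most $(\beta+3\kappa\ell_i/r)\chi_r$. By (6), the $\beta$ terms integrate to at most $\|\beta\|_\infty r$. Also $\mathbb EU(0)\le Cr$, while Lemma 2 gives
$$\mathbb EU(T)\ge e^{-\Lambda}\,\mathbb E\frac1N\sum_{k+}\chi_r(X_k(T),T)-Cr.$$
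Consequently $Z\le C(r+B_r)\le Cr+CZ/m_0$. For large $m_0$ we obtain $Z\le Cr$, and (10) completes the proof. ∎

### 3.3 Crowding of Pairs

**Lemma 4.** *Suppose $\alpha\not\equiv0$. Let $G>0$ be Lipschitz, with $|\partial_xG|,|\partial_tG|\le cG$ and $G\le e^{-c(t-T)_+}$ for some $T$. Then*
$$\mathcal L[G]:=\mathbb E\int_0^\infty\frac1N\sum_i\ell_iG\,dt\le Cr\,(1+\mathcal C[G]).$$

*Proof.* Put
$$h_{ij}=e^{-|X_i-X_j|/r}\,G\Big(\frac{X_i+X_j}2,t\Big),\qquad\text{so that }\ \mathbb Eh_{ij}(0)\le2\bar\rho r\quad(i\neq j).$$
An *episode* of the pair $(i,j)$ is a maximal interval on which $(\sigma_i,\sigma_j)$ is constant. Its type $\nu$ is $++$, $--$, or mixed. Define
$$I_\nu=\frac1{N^2}\mathbb E\sum_{i\ne j}\ \sum_{\text{episodes of type }\nu}\int h_{ij}\,dt,\qquad S_\nu=\frac1{N^2}\mathbb E\sum_{i\ne j}\ \sum_{\text{episodes of type }\nu}\sup h_{ij}.$$
These quantities are finite by the decay of $G$. With $I=I_{++}+I_{--}+I_{\rm mix}$, we have $\mathcal L[G]\le CI$.

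*Equal states.* On these episodes $|\dot h_{ij}|\le2ch_{ij}$. The supremum therefore exceeds either endpoint value by at most $2c\int h_{ij}$.

A $++$ episode ends at rate at most $2\|\alpha\|_\infty$. A $--$ episode ends at rate at least $2\inf\beta$, and it begins either at time zero or by an abandonment in a mixed pair. Hence
$$S_{++}\le(2\|\alpha\|_\infty+2c)I_{++},\qquad2(\inf\beta)I_{--}\le S_{--}\le Cr+\|\alpha\|_\infty I_{\rm mix}+2cI_{--}.$$
Since $2c\le\inf\beta$, this gives
$$S_{++}\le CI_{++},\qquad I_{--}+S_{--}\le C(r+I_{\rm mix}).\tag{11}$$

*Opposite states.* On a mixed episode, $\log h_{ij}$ increases while the agents approach and decreases while they separate. Its speed lies between $1/r$ and $3/r$, so $\int h_{ij}\le2r\sup h_{ij}$. The supremum is attained at a crossing, at time zero, or at an endpoint of an equal-state episode. Thus
$$I_{\rm mix}\le Cr\,(\mathcal C[G]+r+S_{++}+S_{--})\le Cr\,(1+\mathcal C[G]+I).\tag{12}$$

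*Pairs of adopters.* Set
$$a_i=w_i-W_i\mathbf 1_{\sigma_i=-1},\qquad Y=\frac1{N^2}\sum_{i\ne j}a_ia_jh_{ij}.$$
Always $|a_i|\le1$, and $|a_i|\le\kappa\ell_i$ for a non-adopter. Between crossings, (7) shows that the drift of $a_i$, flips included, is $-\alpha W_i$ for an adopter and $\beta W_i$ for a non-adopter. Distinct agents never flip together, so the drift of $a_ia_jh_{ij}$ obeys the product rule. It is at most

- $(-4c+2c)h_{ij}$ for a $++$ pair, because $\alpha W_iw_j\ge2c$;
- $Ch_{ij}$ for a $--$ pair;
- $C(1+\ell_i/r)h_{ij}$ for a mixed pair whose non-adopter is $i$.

When $i$ and $j$ cross, $a_i+a_j$ is unchanged and $h_{ik}=h_{jk}$ for every other $k$. Only the product $a_ia_j$ contributes to the jump of $Y$, which is at most $4\kappa G/N^3$.

Since $|\mathbb EY(0)|\le Cr$ and $Y(t)\to0$ uniformly as $t\to\infty$, we get
$$2cI_{++}\le C\big(r+\mathcal C[G]/N+I_{--}+I_{\rm mix}+\mathcal T\big),\tag{13}$$
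where
$$\mathcal T=\frac1{rN^3}\,\mathbb E\int_0^\infty\sum_{i-}\sum_{j+}\sum_{k\ne i}\mathbf 1_{|X_i-X_k|\le\varepsilon}\,h_{ij}\,dt.$$
We split $\mathcal T$ into three parts.

- The terms with $k=j$ contribute at most $I_{\rm mix}/(Nr)\le I_{\rm mix}$.
- If $k\ne j$ is an adopter, then $h_{ij}\le Ch_{kj}$. During a $++$ episode of $(k,j)$, each $i$ spends time at most $\varepsilon$ as a non-adopting neighbor of $k$, by (6). These terms contribute at most $C(\varepsilon/r)S_{++}$.
- If $k$ is a non-adopter, then $h_{ij}\le Ce^{-|X_i-X_j|/2r}h_{ik}$. During a $--$ episode of $(i,k)$, (6) gives $\int\mathbf 1_{\sigma_j=+1}e^{-|X_i-X_j|/2r}dt\le2r$ for each $j$. These terms contribute at most $CS_{--}$.

By (11), $\mathcal T\le CI_{++}/m_0+C(r+I_{\rm mix})$. For large $m_0$, the first term is absorbed by the left side of (13). Using (11), (12) and $1/N\le r$, we find
$$I\le C(r+r\,\mathcal C[G]+I_{\rm mix})\le Cr\,(1+\mathcal C[G]+I).$$
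For small $r_0$, the last term is absorbed as well. ∎

### 3.4 Proof of the Theorem

Fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\varphi=\varphi^{y,T}$ solve
$$\mathcal A\varphi=0,\qquad\varphi_\pm(x,T)=\theta\big((x-y)/s\big).$$
This solution is $C^1$ and Lipschitz on $\mathbb R\times[0,T]$. It takes values in $[0,1]$, since it is the expectation of the terminal datum for a non-imitating agent.

**Lemma 5.** *For this $\varphi$, we have $D[\varphi]\le C\Theta(T)\,r$ and $\mathbb E\mathcal M_T^2\le C\Theta(T)/N$.*

*Proof.* We have $\partial_+\varphi_+=-\alpha g$. For $\psi=\partial_-\varphi_+$, commuting the two derivatives gives
$$(\beta-\partial_-)g=\psi,\qquad(\alpha-\partial_+)\psi=(\alpha\beta+\partial_-\alpha)g.\tag{14}$$
The terminal values are $g=0$ and $\psi=-2s^{-1}\theta'((x-y)/s)\ge0$. Integrate the second equation along characteristics, and take $\xi=y-T$ in Lemma 3. If $\alpha\equiv0$, this gives $|\psi|\le Cs^{-1}\chi_s$. Otherwise,
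$$|\psi(x,t)|\le Cs^{-1}\chi_s(x,t)+C\int_0^{T-t}e^{-\tau\inf\alpha}\,|g(x+\tau,t+\tau)|\,d\tau.\tag{15}$$
In every case, $\mathbb E\mathcal M_T^2\le N^{-2}\,\mathbb E\sum_{\text{flips}}g^2$.

**a) Irreversible adoption.** Here $\partial_+\varphi_+=0$, so $D[\varphi]\le CB_s\le Cr$. There are at most $N$ flips, and $|g|\le1$.

**b) Variable positive rates.** By (15) and $|g|\le1$,
$$D[\varphi]\le CB_s+C\sum_{n=0}^{\lfloor T\rfloor}\mathcal L[e^{-c|t-n|}].$$
A pair crosses at most once per run of either member, so $\mathcal C[e^{-c|t-n|}]\le C$. Lemmas 3 and 4 give $D[\varphi]\le Cr(1+T)$. The expected number of flips is at most $CN(1+T)$.

**c) Constant positive rates.** Define $\varphi$ for all $t\le T$, and extend $g=g^{y,T}$ by zero for $t>T$. Solved backward in time, (14) has nonnegative data and nonnegative coupling coefficients. Successive approximation gives $g,\psi\ge0$.

The function $\tilde\psi=-\partial_+\varphi_-=(\alpha-\partial_+)g$ satisfies $(\beta-\partial_-)\tilde\psi=\alpha\beta g$ and has the same terminal value as $\psi$. It is therefore nonnegative too. Thus $\partial_+g\le\alpha g$ and $\partial_-g\le\beta g$, which means
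$$g(x-a+b,\,t-a-b)\ge e^{-\alpha a-\beta b}g(x,t)\qquad(a,b\ge0).\tag{16}$$

Let $\mu(x,t)=\frac{c^2}4e^{-c|x|-c|t|}$, and let $G=\mu*g$ be the space-time convolution. This $G$ satisfies the hypotheses of Lemma 4. Integrating (16) over $a,b\in[0,1]$ shows that $g\le CG$. Since $G(x+\tau,t+\tau)\le e^{2c\tau}G(x,t)$ and $2c<\alpha$, the integral in (15) is also at most $CG$. Hence
$$D[\varphi]\le CB_s+C\mathcal L[G]\le Cr\,(1+\mathcal C[G]).$$

By translation invariance,
$$G=\iint\mu(x',t')\,g^{y+x',\,T+t'}\,dx'dt'.$$
Put $D^*(T)=\sup_yD[\varphi^{y,T}]$ for $T\ge0$, and $D^*(T)=0$ for $T<0$. Applying (9) to each translate gives
$$D^*(T)\le Cr+Cr\int_{\mathbb R}\frac c2e^{-c|\tau|}D^*(T+\tau)\,d\tau.$$
Take $r_0$ so small that $Cr\le\frac12$, and iterate $n$ times. By b), the remainder is $O(2^{-n}(1+T+n))$. Letting $n\to\infty$ yields $D^*(T)\le2Cr$, uniformly in $T$.

It remains to bound the martingale. The pair $\varphi^2=(\varphi_+^2,\varphi_-^2)$ satisfies $\mathcal A(\varphi^2)=(\alpha g^2,\beta g^2)$ and $D[\varphi^2]\le2D[\varphi]$. Applying (8) to it gives
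$$\mathbb E\int_0^T\sum_ig^2\,dt\le CN.$$
The expected sum of $g^2$ over abandonments is therefore at most $CN$. Following $\sum_{i-}g^2$ along a trajectory, and using $\partial_-(g^2)\le2\beta g^2$, we also have
$$\sum_{\text{adoptions}}g^2\le N+\sum_{\text{abandonments}}g^2+2\beta\int_0^T\sum_{i-}g^2\,dt.$$
So $\mathbb E\sum_{\text{flips}}g^2\le CN$. ∎

From now on $m_0$ is fixed and absorbed into $C$. Write $\delta=\Theta(T)(N^{-1/2}+\lambda\varepsilon)$, and let $F^N(\cdot,t)$ be the empirical distribution function of the positions.

**Step 1: the total population.** At time zero, given $X_i$, the rank $n_i$ is binomial with parameters $N-1$ and $F_0(X_i)$. Also $\mathbb E\ell_i\le2\bar\rho\varepsilon$. Both $w_i$ and $W_i$ are therefore within $C\delta$ of $e^{-\kappa F_0(X_i)}$ in $L^1$. After this replacement, $U(0)$ is an average of bounded independent variables. Its mean is
$$\int(p_0\varphi_++q_0\varphi_-)\big|_{t=0}\,dx=\int(p+q)(x,T)\,\theta\big((x-y)/s\big)\,dx.$$
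The drift in (8) contributes at most $\kappa D[\varphi]$. Lemma 5 thus gives
$$\mathbb E\Big|\frac1N\sum_iw_i\,\theta\Big(\frac{X_i(T)-y}s\Big)-\int(p+q)(x,T)\,\theta\Big(\frac{x-y}s\Big)dx\Big|\le C\delta.$$
The indicator of $(-\infty,y]$ lies between the ramps based at $y-s$ and at $y$. As $p+q$ is bounded, we may replace the ramp by this indicator at a cost $Cs$.

Let $\Psi(v)=(1-e^{-\kappa v})/\kappa$. The integral is now $\Psi(F(y,T))$. The sum is a Riemann sum within $1/N$ of $\Psi(F^N(y,T))$. Since $\Psi'\ge e^{-\kappa}$ on $[0,1]$,
$$\sup_y\mathbb E|F^N(y,T)-F(y,T)|\le C\delta.\tag{17}$$
The same bound holds for left limits in $y$, and at all earlier times. A function of bounded variation is a constant plus a signed mixture of indicators of half-lines. Hence, for $t\le T$,
$$\mathbb E\Big|\int f\,d(F^N-F)(\cdot,t)\Big|\le C\delta\,\|f\|_{BV}.\tag{18}$$

**Step 2: the weights.** At a time $t\le T$, put $d_i=|n_i/N-F(X_i,t)|$. The integral $\int|F^N-F|\,dF$ is the $L^1$ distance between the empirical distribution function of the numbers $F(X_i,t)$ and the uniform one. It equals the $L^1$ distance between the corresponding quantile functions. Therefore
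$$\frac1N\sum_id_i\le\frac1N+\int|F^N-F|\,dF.$$
Since $F$ is Lipschitz, neighbors $i,k$ satisfy $|n_i-n_k|/N\le C\varepsilon+2\max(d_i,d_k)$. Assigning each such pair to the member with the larger $d$ gives $\sum_i\ell_i\le CN\varepsilon+8\sum_id_i$. By (7) and (17),
$$\mathbb E\frac1N\sum_i|W_i-H(X_i,t)|\le\kappa\,\mathbb E\frac1N\sum_i(\ell_i+d_i)\le C\delta.\tag{19}$$

**Step 3: the two states separately.** Let $u$ solve $\partial_-u=(\alpha+\beta)u$ with $u(\cdot,T)=f/H(\cdot,T)$. Formula (8) applies to $\varphi=(0,u)$, since only regularity along lines of velocity $-1$ is then used. Together with (3), it gives
$$d\Big(\frac1N\sum_{i-}W_iu\Big)=\frac1N\sum_i\alpha W_iu\,dt+d\mathcal M,\qquad\frac d{dt}\int qu\,dx=\int\alpha Hu\,dF.$$
The two initial values differ by at most $C\delta$ in $L^1$, as in Step 1.

If $\alpha\equiv0$, both drifts vanish and $\mathbb E\mathcal M_T^2\le C/N$. Otherwise (H) gives
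$$\|u(\cdot,t)\|_{BV}+\|\alpha Hu(\cdot,t)\|_{BV}\le C(1+T-t)\,e^{-(T-t)\inf\alpha}.$$
By (18) and (19), the integrated drifts then differ by at most $C\delta$ in $L^1$. Again $\mathbb E\mathcal M_T^2\le C/N$, because there are on average at most $CN$ flips per unit time.

At time $T$ we have $\int qu=\int fQ$, and (19) allows us to replace $W_i/H$ by $1$. This proves the non-adopter part of (5). Subtracting it from (18) gives the adopter part. ∎

### 3.5 Behavior of the Population

**a) Both error terms are necessary.** Take $\alpha=\beta=0$, $N\ge2$, $\varepsilon\le1$, the uniform kernel, and
$$P_0=\tfrac12\mathbf 1_{[-1,0]},\qquad Q_0=\tfrac12\mathbf 1_{[0,1]}.$$
The initial number of adopters is binomial, which already produces an error of order $N^{-1/2}$.

In the coordinate $x-t$, adopters are at rest. With probability at least $\frac14$, agent 1 starts as a non-adopter in $[\varepsilon/2,1]$. Let $n$ be the number of other agents starting in $[-\varepsilon/2,0]$, so that $\mathbb En\ge N\varepsilon/8$. To reach $x-t=0$, agent 1 must resist an imitation rate of at least $\lambda n/(2\varepsilon N)$ for a time $\varepsilon/4$. Hence
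$$\mathbb E[1-F^N(1,1)]\ge\tfrac14\,\mathbb E\big[1-e^{-\lambda n/(8N)}\big]\ge\frac{e^{-\lambda/8}}{256}\,\lambda\varepsilon,$$
whereas (4) gives $F(1,1)=1$. For these data, the supremum over $t$ and $f$ of the left side of (5) is of exact order $N^{-1/2}+\lambda\varepsilon$.

**b) The nonlocal field equations.** Fix $K$ and apply the standard coupling [7]. Using the same initial data and Poisson clocks, run independent copies of the agents with adoption rate $\beta+\lambda K*P^K$. The probability $\pi(t)$ that a given agent has separated from its copy satisfies
$$\pi(t)\le\lambda\|K\|_\infty\int_0^t\big(\pi(\tau)+2N^{-1/2}\big)\,d\tau.$$
It tends to zero as $N\to\infty$ at fixed $t$. Passing to the limit in (5) gives, for all $t$,
$$\Big|\int f\,(P^K-P)\Big|+\Big|\int f\,(Q^K-Q)\Big|\le C\,\Theta(t)\,\lambda\varepsilon\,\|f\|_{BV}.$$
For constant rates satisfying (H), the Taylor truncation in [5] thus costs $O(\Gamma^2)$ uniformly in time, even for discontinuous data.

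**c) The Bass regime.** For $\alpha\equiv0$ and constant $\beta$, equation (3) gives $q=e^{-\beta t}q_0(x+t)$, and
$$H(x,t)=e^{-\kappa F_0(x-t)}-\lambda\int_0^te^{-\beta\tau}q_0(x-t+2\tau)\,d\tau.$$
At every time, the fraction of adopters among the $N$ agents equals $1-\int(q/H)\,dx$, up to an $L^1$ error $C(N^{-1/2}+\lambda\varepsilon)$.

**d) The late pattern with back transitions.** For constant $\alpha,\beta>0$, the position of a non-imitating agent obeys the central limit theorem for a two-state Markov chain. Its mean velocity and its variance per unit time are
$$v=\frac{\beta-\alpha}{\alpha+\beta},\qquad\Sigma^2=\frac{8\alpha\beta}{(\alpha+\beta)^3}.$$
Let $\mathcal N$ be the standard normal distribution function. Then (4) and (17) give, **for each fixed $N$**,
$$\limsup_{t\to\infty}\ \sup_z\ \mathbb E\Big|F^N(vt+z\Sigma\sqrt t,\,t)+\frac2\lambda\log\big[1-(1-e^{-\lambda/2})\mathcal N(z)\big]\Big|\le C\big(N^{-1/2}+\lambda\varepsilon\big).$$
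The profile is the classical diffusion wave of the Burgers equation [18], which arises as a scaling limit of (2) [19]. Uniformity in time allows us to transfer it to a fixed finite population. Up to the stated error, imitation skews the population forward but does not prevent it from spreading as $\sqrt t$.

## 4 Conclusion and Perspectives

The explicit solution of [5] approximates the underlying agents with the optimal error $N^{-1/2}+\lambda\varepsilon$. For constant positive rates, and for irreversible adoption with a variable innovation rate, this error does not accumulate in time. The limits of large population and short range may therefore be taken in either order, or jointly, at any time horizon.

Three questions remain open here. The first is whether the factor $1+t$ can be removed for general variable rates, where the positivity and translation invariance used in Lemma 5 may fail. The second is the case $\alpha>0=\beta$, which (H) excludes. The third is whether symmetric kernels and smooth data reduce the range error to order $\lambda\varepsilon^2$.
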